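\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof that Minimal Tori in $S^3$\\ Exist in Every Spectral Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal tori in the 3-sphere are described by Hitchin's spectral curves, which are hyperelliptic curves on which certain abelian integrals take integer values. Carberry proved that every genus $g>0$ is attained by countably many minimal immersions of rectangular tori, and that for $g>2$ these lie in real $(g-2)$-dimensional families. We give a short proof of this theorem. The logarithm of an eigenvalue of the holonomy is written as a Cauchy integral over $g+2$ fixed circles. Hitchin's conditions then ask for two integer solutions of a system of $g$ linear equations, and a partial fraction expansion at one rational nodal curve shows that many nearby curves admit such solutions. The proof uses no induction and no asymptotic analysis of determinants, and it treats odd and even genera together.
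\end{abstract}

\section{Introduction}

Harmonic maps are the critical points of the energy $\frac12\int|df|^2$. On a surface the energy depends only on the conformal structure, and a conformal immersion is harmonic exactly when it is minimal. For maps from a 2-torus to $S^3$ the equations form an integrable system. Hitchin~\cite{H} attached a hyperelliptic \emph{spectral curve} to every such map that is not a conformal map into a great 2-sphere, and he showed how to recover the map from data on the curve. The genus of the curve is the \emph{spectral genus} of the map. Hitchin found examples of low genus. Carberry~\cite{C1,C2} proved that minimal tori exist in every spectral genus, and that they can be taken to be rectangular. The purpose of this paper is to give a short proof of her theorem. In algebro-geometric terms it reads as follows.

Let $\alpha_1,\dots,\alpha_g$ be distinct points with $0<|\alpha_j|<1$, and let $x:X\to\C P^1$ be the double cover branched at
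\begin{equation}\label{eq:branch}
0,\quad\infty,\quad\alpha_1,\ \bar\alpha_1^{-1},\ \dots,\ \alpha_g,\ \bar\alpha_g^{-1}.
\end{equation}
Write $\sigma$ for the hyperelliptic involution, and $\rho$ for the antiholomorphic involution that covers $x\mapsto\bar x^{-1}$ and fixes the points over the unit circle. By an \emph{eigenvalue function} we mean a holomorphic function $\mu:X-x^{-1}\{0,\infty\}\to\C^*$ such that
\begin{enumerate}
\item[(E1)] $\Theta_\mu:=\frac{1}{2\pi i}\,d\mu/\mu$ is meromorphic on $X$, with at most double poles and no residues;
\item[(E2)] $\sigma^*\mu=\mu^{-1}$ and $\rho^*\Theta_\mu=\overline{\Theta_\mu}$;
\item[(E3)] $\mu=1$ at the four points over $x=\pm1$.
\end{enumerate}
The assertion is that for each $g>0$, infinitely many curves $X$ carry two eigenvalue functions $\mu,\nu$ for which the principal parts of $\Theta_\mu$ and $\Theta_\nu$ over $x=0$ are non-zero and have imaginary ratio. The difficulty is that the periods of $\Theta_\mu$ and $\Theta_\nu$, and their integrals between the points over $x=\pm1$, must all be integers.

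The established method, which we also follow, is to show that a period map is somewhere a local diffeomorphism and then to use the density of rational points. It was applied to constant mean curvature tori in $\R^3$ by Ercolani, Kn\"orrer and Trubowitz~\cite{EKT} and by Jaggy~\cite{J}. Carberry's proof treats odd and even genera separately and raises the genus by two at a time, using asymptotic expansions of the Jacobian and a strengthened induction hypothesis. Carberry and Schmidt~\cite{CS} later proved that the spectral curves of tori in $S^3$ with any given constant mean curvature are dense among all the curves~(\ref{eq:branch}). They use Whitham deformations and an induction that adds one handle at a time. Their theorem does not address the conformal type, and we do not reprove its global density statement.

The closest precedent for our argument is the work of Carberry and McIntosh~\cite{CM} on tori in $\C P^2$. They differentiate the period map at a rational curve with $g$ nodes, by means of auxiliary elliptic curves and an asymptotic evaluation of the determinant. Recently Ogilvie~\cite{O} has studied the variation of periods at nodal spectral curves of the sinh-Gordon equation, leaving aside the closing conditions that correspond to (E3).

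We borrow two further devices. A Cauchy integral subject to moment conditions is the classical solution of a scalar Riemann--Hilbert problem~\cite{M}, familiar in integrable systems as the $g$-function of Deift, Venakides and Zhou~\cite{DVZ}. The combination of two variations in (\ref{eq:V}) is, up to a factor, the Wronskian-type form used for Whitham deformations, as in~\cite{CS}.

The simplification has three sources. The Cauchy integral gives the eigenvalue functions explicitly, on contours that stay fixed as the nodes open, so no homology bases, normalised differentials or degeneration formulae are needed. The kernel of the linearised problem can then be found exactly: it is governed by one number $V$, which satisfies $V=2gV$. Finally, we obtain rectangular tori from the symmetry $x\mapsto-1/x$ in place of the symmetry $x\mapsto1/x$ of~\cite{C1}. Its fixed points avoid $x=\pm1$, so a node may sit at one of them and the parity of $g$ plays no role.

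\section{Algebro-Geometric Description}

A harmonic map $f:\C/(\Z+\tau\Z)\to S^3=SU(2)$ gives rise to a family of flat $SL(2,\C)$ connections, parametrised by $x\in\C^*$, which are unitary for $|x|=1$ and trivial for $x=\pm1$. The holonomies along $[0,1]$ and $[0,\tau]$ commute. Their eigenvalues $\mu$ and $\nu$ are functions on the spectral curve away from $x=0,\infty$, and their common eigenlines form a line bundle, whose dual we call $E$. The map is conformal precisely when the curve is branched over $0$ and $\infty$.

We need the converse construction, and only for smooth curves and conformal maps. The following is that case of Theorems~8.1 and~8.20 of~\cite{H}. Hitchin also requires the differentials to be odd under $\sigma$ and to have integer periods, which is automatic for eigenvalue functions.

\begin{thm}[Hitchin]\label{thm:hitchin}
Let $X$ be the genus $g$ curve branched at the points~{\rm(\ref{eq:branch})}. Let $\mu$ and $\nu$ be eigenvalue functions on $X$ such that the principal parts of $\Theta_\nu$ and $\Theta_\mu$ over $x=0$ are non-zero and have non-real ratio $\tau$. Then each line bundle $E$ of degree $g+1$ that is quaternionic with respect to $\sigma\rho$ determines a conformal harmonic map
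\[
f:\C/(\Z+\tau\Z)\longrightarrow S^3
\]
with spectral data $(X,\mu,\nu,E)$, uniquely up to $SO(4)$. Its image does not lie in a great 2-sphere.
\end{thm}

Two standard complements also come from~\cite{H}. First, $f$ is an immersion. Indeed, its Hopf differential is a non-zero holomorphic quadratic differential on a torus, so has no zeros, whereas it would vanish at a branch point. Second, the bundles $E$ form a real $g$-dimensional torus, and for $g\geq2$ the translations of the domain move $E$ along two-dimensional orbits. For $g>2$, therefore, each triple $(X,\mu,\nu)$ yields a real $(g-2)$-dimensional family of maps, counted modulo translations and $SO(4)$.

Nothing else about harmonic maps will be used.

\section{Conformal Maps}

\begin{thm}[Carberry]\label{thm:main}
Let $g\geq1$. There is a countably infinite set of smooth curves of genus $g$, with pairwise different branch loci, each of which is the spectral curve of a conformal harmonic immersion of a rectangular torus into $S^3$. For $g>2$, each of them gives a real $(g-2)$-dimensional family of such immersions.
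\end{thm}

We first construct an eigenvalue function from any integer solution of a certain linear system. We then show that the solutions can be varied freely by moving the curve near a nodal one. Finally we choose rational solutions with a reflection symmetry.

\subsection{The Eigenvalue Functions}

We use the coordinate $z$ given by $x=(1+iz)/(z+i)$. The points $x=0,\infty,1,-1$ become $z=i,-i,1,-1$, and $x\mapsto\bar x^{-1}$ becomes $z\mapsto\bar z$. Put
\[
c_j=-1+\frac{2j}{g+1},\qquad j=0,\dots,g+1,
\]
so that $c_0=-1$ and $c_{g+1}=1$. Let $D_j$ be the open disc with centre $c_j$ and radius $1/(2g+2)$, and let $\Gamma_j$ be its anticlockwise boundary. The closed discs are disjoint. We write $D_\infty$ for the complement of their union in $\C$.

Let $p=(m_1,\dots,m_g,t_1,\dots,t_g)$ range over an open ball $U\subset\R^{2g}$ centred at
\[
p_0=(c_1,\dots,c_g,0,\dots,0),
\]
so small that both roots of $q_j(z)=(z-m_j)^2+t_j$ lie in $D_j$ for $j=1,\dots,g$. We shall decrease the radius of $U$ finitely many times. Let $U_+$ be the part of $U$ where all $t_j>0$. For $p\in U_+$, the curve
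\[
X_p:\qquad y^2=(z^2+1)\prod_{j=1}^g q_j(z)
\]
is branched at the distinct non-real points $\pm i$ and $m_j\pm i\sqrt{t_j}$. It is therefore of the form~(\ref{eq:branch}), with $\sigma(z,y)=(z,-y)$ and $\rho(z,y)=(\bar z,\bar y)$. Different points of $U_+$ give different branch loci.

For any $p\in U$, set
\[
r(z)=\sqrt{z^2+1},\qquad W(z)=(z^2-1)\prod_{j=1}^g\sqrt{q_j(z)}.
\]
Here $r$ is the principal branch on the strip $|\mathrm{Im}\,z|<1$, which contains the closed discs, and $\sqrt{q_j}$ is the branch asymptotic to $z$ on the complement of the segment joining the roots of $q_j$. For $n=(n_0,\dots,n_{g+1})\in\R^{g+2}$, consider the Cauchy integral
\begin{equation}\label{eq:C}
C(z)=\sum_{j=0}^{g+1}\frac{n_j}{2\pi i}\oint_{\Gamma_j}\frac{r(\zeta)}{W(\zeta)}\,\frac{d\zeta}{z-\zeta}.
\end{equation}
It defines holomorphic functions $C_j$ on $D_j$ and $C_\infty$ on $D_\infty$. Since $r/W$ is holomorphic near the circles, we can continue these functions a little way across the circles by moving the contours. They depend smoothly on $(p,n)$, and Cauchy's formula gives
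\begin{equation}\label{eq:jump}
C_\infty=C_j+n_j\,\frac rW\qquad\text{near }\Gamma_j.
\end{equation}
Moreover $C(\bar z)=\overline{C(z)}$, because $r/W$ has this property and conjugation reverses each $\Gamma_j$.

Put $F=WC_\infty$, and call $n$ \emph{balanced} at $p$ if $F(z)=O(z)$ as $z\to\infty$. As $W\sim z^{g+2}$, this means that $C_\infty=O(z^{-g-1})$, that is,
\begin{equation}\label{eq:moments}
\sum_{j=0}^{g+1}\frac{n_j}{2\pi i}\oint_{\Gamma_j}\frac{\zeta^l\,r(\zeta)}{W(\zeta)}\,d\zeta=0,\qquad l=0,\dots,g-1.
\end{equation}
These are $g$ linear equations for $n$, whose coefficients are smooth real functions on $U$.

\begin{lemma}\label{lem:mu}
Let $p\in U_+$ and let $n\in\Z^{g+2}$ be balanced at $p$. Then
\[
\mu=e^{2\pi i\theta},\qquad\text{where}\quad\theta=\frac{z^2-1}{z^2+1}\,y\,C(z),
\]
extends to an eigenvalue function on $X_p$. The principal part of $\Theta_\mu$ over $z=i$ is $F(i)$ times a non-zero principal part that does not depend on $n$.
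\end{lemma}

\begin{proof}
The function $\theta$ is meromorphic away from the lifts of the circles. Near a lift of $\Gamma_j$ we have $(z^2-1)y/(z^2+1)=\pm W/r$, so by (\ref{eq:jump}) $\theta$ jumps there by the integer $\pm n_j$. Hence $\mu$ extends holomorphically across the lifts, without zeros.

Over $z=\infty$ the function $\theta$ is bounded, since $y=O(z^{g+1})$ and $n$ is balanced. Its only possible poles are thus the branch points $z=\pm i$, where $y/(z^2+1)$ has simple poles. As $\Theta_\mu=d\theta$, this gives (E1). It also gives the last assertion, since $C(i)=F(i)/W(i)$. The identities $\sigma^*\theta=-\theta$ and $\rho^*\theta=\bar\theta$ give (E2). Finally, $C$ is holomorphic at $z=\pm1$, so $\theta$ vanishes over these points, which gives (E3).
\end{proof}

\subsection{The Nodal Curve}

At $p_0$ we have $W=\prod_{j=0}^{g+1}(z-c_j)$, and evaluating (\ref{eq:C}) by residues gives
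\[
F(z)=\sum_{j=0}^{g+1}n_j\,r(c_j)\,\frac{W(z)}{W'(c_j)(z-c_j)}.
\]
This is the Lagrange polynomial with $F(c_j)=n_jr(c_j)$, and $n$ is balanced exactly when $\deg F\leq1$. In particular, a balanced vector with $n_0=n_{g+1}=0$ is zero. The $g\times g$ matrix of coefficients of $n_1,\dots,n_g$ in (\ref{eq:moments}) is therefore invertible at $p_0$, and after shrinking $U$ it is invertible throughout $U$.

So for $p\in U$ there are unique balanced vectors
\[
n^+(p)=(1,n_1^+,\dots,n_g^+,1),\qquad n^-(p)=(-1,n_1^-,\dots,n_g^-,1),
\]
and they depend smoothly on $p$. Write $F_\pm$ for the corresponding functions $F$. Then
\begin{equation}\label{eq:F0}
F_+=\sqrt2,\qquad F_-=\sqrt2\,z\qquad\text{at }p_0.
\end{equation}

\begin{lemma}\label{lem:phi}
The differential at $p_0$ of the map
\[
\phi:U\to\R^{2g},\qquad\phi(p)=(n_1^+,\dots,n_g^+,n_1^-,\dots,n_g^-),
\]
is invertible.
\end{lemma}

\begin{proof}
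Let $(\dot m_1,\dots,\dot m_g,\dot t_1,\dots,\dot t_g)$ lie in the kernel. A dot denotes the derivative at $p_0$ in this direction with $z$ held fixed, and a prime denotes the derivative in $z$. Thus $\dot n^\pm=0$. Put $h_\pm=F_\pm/r$. By (\ref{eq:F0}), at $p_0$ we have
\begin{equation}\label{eq:h}
h_-'=\sqrt2\,r^{-3}\neq0,\qquad h_+'+zh_-'=0,\qquad h_+''+zh_-''=-h_-',
\end{equation}
where the third identity is the derivative of the second.

We first expand $\dot h_\pm$ at the points $c_j$, omitting the sign from the notation. By (\ref{eq:jump}), $h=n_j+WC_j/r$ near $\Gamma_j$. Differentiating,
\[
\dot h=(h-n_j)\,\frac{\dot W}{W}+\frac{W\dot C_j}{r},\qquad
\frac{\dot W}{W}=\sum_{k=1}^g\left(\frac{\dot t_k}{2(z-c_k)^2}-\frac{\dot m_k}{z-c_k}\right).
\]
At $p_0$ both $W$ and $h-n_j$ are holomorphic in $D_j$ and vanish at $c_j$. The formula therefore continues $\dot h$ holomorphically to $D_j-\{c_j\}$. For $j=0$ and $j=g+1$ it shows that $\dot h$ is regular and vanishes at $z=\pm1$. For $1\leq j\leq g$ it gives
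\begin{equation}\label{eq:local}
\dot h=\frac{\dot t_j\,h'(c_j)}{2(z-c_j)}+\frac{\dot t_j\,h''(c_j)}{4}-\dot m_j\,h'(c_j)+O(z-c_j).
\end{equation}

Since $n^\pm(p)$ is balanced for every $p$, the Laurent series of $F_\pm$ at infinity has no terms of degree greater than one, and the same is true of $\dot F_\pm$. Hence
\[
G_\pm:=\frac{\dot F_\pm}{z^2-1}=\frac{r\,\dot h_\pm}{z^2-1}
\]
is a rational function that vanishes at infinity and has no poles other than simple ones at $c_1,\dots,c_g$. Reading off the residues from (\ref{eq:local}) and (\ref{eq:h}), we find
\[
G_-=\sum_{j=1}^g\frac{v_j}{z-c_j},\qquad
G_+=-\sum_{j=1}^g\frac{c_jv_j}{z-c_j},\qquad\text{where}\quad
v_j=\frac{r(c_j)\,h_-'(c_j)}{2(c_j^2-1)}\,\dot t_j.
\]
Consequently $G_++zG_-$ is constant:
\begin{equation}\label{eq:V}
\frac{r}{z^2-1}\,\bigl(\dot h_++z\dot h_-\bigr)=V,\qquad V:=v_1+\dots+v_g.
\end{equation}

Now let $z\to c_j$, where $1\leq j\leq g$. By (\ref{eq:local}) and (\ref{eq:h}),
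\[
\dot h_++c_j\dot h_-\longrightarrow-\tfrac14\,\dot t_j\,h_-'(c_j),\qquad
(z-c_j)\,\dot h_-\longrightarrow\tfrac12\,\dot t_j\,h_-'(c_j).
\]
Adding these, we see that the left side of (\ref{eq:V}) tends to $v_j/2$. So $v_j=2V$ for every $j$, and summing over $j$ gives $V=2gV$. Thus $V=0$, and all the $v_j$ and $\dot t_j$ vanish. Then $G_-=0$, so $\dot h_-=0$, and (\ref{eq:local}) reduces to $\dot m_jh_-'(c_j)=0$. Hence all the $\dot m_j$ vanish too.
\end{proof}

\subsection{Rectangular Tori}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phi} and (\ref{eq:F0}), we may shrink the ball $U$ so that $\phi$ is a diffeomorphism onto an open set and $F_\pm(i)\neq0$ throughout $U$.

The map $z\mapsto-z$ carries $\Gamma_j$ to $\Gamma_{g+1-j}$, preserving orientation. Put
\[
p^*=(-m_g,\dots,-m_1,t_g,\dots,t_1),\qquad n^*=(n_{g+1},\dots,n_0).
\]
The isometry $p\mapsto p^*$ fixes $p_0$, so it preserves $U$. Showing the dependence on $p$ and $n$ by subscripts, we have $W_{p^*}(-z)=(-1)^gW_p(z)$. Since $r$ is even, the substitution $\zeta\mapsto-\zeta$ in (\ref{eq:C}) gives
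\begin{equation}\label{eq:sym}
F_{p^*,n^*}(-z)=F_{p,n}(z).
\end{equation}
So $n^*$ is balanced at $p^*$ whenever $n$ is balanced at $p$, and by uniqueness $n^\pm(p^*)=\pm n^\pm(p)^*$.

Let $L\subset\R^{2g}$ be the $g$-dimensional subspace defined by
\[
n^+_{g+1-j}=n^+_j,\qquad n^-_{g+1-j}=-n^-_j,\qquad j=1,\dots,g.
\]
As $\phi$ is injective,
\[
\phi(p)\in L\iff\phi(p^*)=\phi(p)\iff p^*=p.
\]
For small $\epsilon>0$ the point $(c_1,\dots,c_g,\epsilon,\dots,\epsilon)$ lies in $U_+$ and satisfies $p^*=p$. Therefore $\phi(U_+)\cap L$ is a non-empty open subset of $L$. Rational points are dense in $L$ and $\dim L=g\geq1$. Hence the set of $p\in U_+$ with $p^*=p$ and $\phi(p)\in\Q^{2g}$ is countably infinite.

Take such a $p$, and a positive integer $N$ with $Nn^\pm(p)\in\Z^{g+2}$. Applied to $Nn^+(p)$ and $Nn^-(p)$, Lemma~\ref{lem:mu} gives eigenvalue functions $\mu$ and $\nu$ on $X_p$. The principal parts of $\Theta_\nu$ and $\Theta_\mu$ over $x=0$ are non-zero, with ratio
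\[
\tau=F_-(i)/F_+(i).
\]
Since $p^*=p$ and $(n^\pm)^*=\pm n^\pm$, equation (\ref{eq:sym}) says that $F_+$ is even and $F_-$ is odd. Thus
\[
\overline{F_\pm(i)}=F_\pm(-i)=\pm F_\pm(i),
\]
and $\tau$ is a non-zero imaginary number. By Theorem~\ref{thm:hitchin} and its two complements, $X_p$ is the spectral curve of a conformal harmonic immersion of the rectangular torus $\C/(\Z+\tau\Z)$, and of a real $(g-2)$-dimensional family of them when $g>2$.
\end{proof}

\noindent\textbf{Remark.} Using different integer multiples of $n^+$ and $n^-$ multiplies $\tau$ by an arbitrary positive rational number, so the conformal types obtained in each genus are dense among the rectangular ones, as observed in~\cite{C2}. This also covers $g=0$. There the system (\ref{eq:moments}) is empty, and Lemma~\ref{lem:mu} applies directly to the vectors $(1,1)$ and $(-N,N)$ on the curve $y^2=z^2+1$. By (\ref{eq:F0}) we obtain a conformal harmonic immersion of spectral genus zero with $\tau=Ni$ for every positive integer $N$.

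\begin{thebibliography}{99}

\bibitem{C1} E.~Carberry, \emph{On the existence of minimal tori in $S^3$ of arbitrary spectral genus}, Ph.D. thesis, Princeton University; arXiv:math/0407296.

\bibitem{C2} E.~Carberry, Minimal tori in $S^3$, \emph{Pacific J. Math.} \textbf{233} (2007), no.~1; arXiv:math/0407304.

\bibitem{CM} E.~Carberry and I.~McIntosh, Minimal Lagrangian 2-tori in $\C P^2$ come in real families of every dimension, \emph{J. London Math. Soc.} (2) \textbf{69} (2004), 531--544; arXiv:math/0308031.

\bibitem{CS} E.~Carberry and M.~U.~Schmidt, The closure of spectral data for constant mean curvature tori in $S^3$, \emph{J. Reine Angew. Math.} \textbf{721} (2016), 149--166; arXiv:1202.4517.

\bibitem{DVZ} P.~Deift, S.~Venakides and X.~Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems, \emph{Internat. Math. Res. Notices} (1997), no.~6, 285--299.

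\bibitem{EKT} N.~M.~Ercolani, H.~Kn\"orrer and E.~Trubowitz, Hyperelliptic curves that generate constant mean curvature tori in $\R^3$, in \emph{Integrable Systems (Luminy, 1991)}, Progr. Math. \textbf{115}, Birkh\"auser, 1993, 81--114.

\bibitem{H} N.~J.~Hitchin, Harmonic maps from a 2-torus to the 3-sphere, \emph{J. Differential Geom.} \textbf{31} (1990), 627--710.

\bibitem{J} C.~Jaggy, On the classification of constant mean curvature tori in $\R^3$, \emph{Comment. Math. Helv.} \textbf{69} (1994), 640--658.

\bibitem{M} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, Groningen, 1953.

\bibitem{O} R.~Ogilvie, Whitham deformations of nodal spectral curves of the sinh-Gordon equation, preprint (2026), arXiv:2610.40197.

\end{thebibliography}

\end{document}
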